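\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ssubset}{\subset\subset}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Plurisubharmonic defining functions]{A short proof of the Forn\ae ss--Herbig theorem on plurisubharmonic defining functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\ssubset\mathbb{C}^{n}$ have a smooth defining function whose complex Hessian is positive semi-definite at each boundary point. Forn\ae ss and Herbig showed that $\Omega$ then has defining functions which are almost plurisubharmonic on either side of the boundary. We give a short, elementary proof. One explicit weight, built from the minors of a matrix, replaces their cut off functions and their induction over the rank of the Levi form.
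\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\ssubset\mathbb{C}^{n}$ be a domain with a $\mathcal{C}^{\infty}$-smooth defining function $\rho$, given on a neighborhood of $\overline{\Omega}$. Our standing hypothesis is that $\rho$ is plurisubharmonic on the boundary $b\Omega$, which means that
\begin{align}\label{E:psh}
  H_{\rho}(\xi,\xi)(p):=\sum_{j,k=1}^{n}\frac{\partial^{2}\rho}{\partial z_{j}\partial\overline{z}_{k}}(p)\,\xi_{j}\overline{\xi}_{k}\geq 0
  \quad\text{for}\;\;p\in b\Omega,\;\xi\in\mathbb{C}^{n}.
\end{align}
How much of this positivity survives off the boundary? Taylor's theorem only gives $H_{\rho}(\xi,\xi)\geq-C|\rho||\xi|^{2}$ for some constant $C$. Forn\ae ss and Herbig showed, first for $n=2$ in \cite{FH1} and then for all $n$ in \cite{FH2}, that a change of defining function makes this constant as small as one likes in complex tangential directions. The purpose of this note is to give a simpler proof of their result.

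\begin{theorem}[\cite{FH2}]\label{T:Main}
Let $\Omega\ssubset\mathbb{C}^{n}$ have a smooth defining function satisfying \eqref{E:psh}, and let $\epsilon>0$. Then there are smooth defining functions $r_{1}$, $r_{2}$ of $\Omega$ and a neighborhood $U$ of $b\Omega$ such that, for every $\xi\in\mathbb{C}^{n}$,
\begin{align}
  H_{r_{1}}(\xi,\xi)&\geq-\epsilon\left[|r_{1}||\xi|^{2}+\frac{1}{|r_{1}|}|\langle\partial r_{1},\xi\rangle|^{2}\right]
  &&\text{on}\;\;\Omega\cap U,\label{E:Main1}\\
  H_{r_{2}}(\xi,\xi)&\geq-\epsilon\left[r_{2}|\xi|^{2}+\frac{1}{r_{2}}|\langle\partial r_{2},\xi\rangle|^{2}\right]
  &&\text{on}\;\;U\setminus\overline{\Omega}.\label{E:Main2}
\end{align}
\end{theorem}

By \cite{DF1}, every smoothly bounded, pseudoconvex domain has a defining function $r$ such that $-(-r)^{\eta}$ is strictly plurisubharmonic for some $\eta\in(0,1)$. The worm domains of \cite{DF2} show that no single $\eta$ serves all domains. Under \eqref{E:psh}, on the other hand, every exponent is allowed:

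\begin{corollary}[\cite{FH2}]\label{C:DF}
Let $\Omega$ be as in Theorem \ref{T:Main}.
\begin{enumerate}
  \item[(i)] If $0<\eta<1$, then $-(-\tilde{r}_{1})^{\eta}$ is strictly plurisubharmonic on $\Omega$ for some smooth defining function $\tilde{r}_{1}$.
  \item[(ii)] If $\eta>1$, then $\tilde{r}_{2}^{\eta}$ is strictly plurisubharmonic on $U\setminus\overline{\Omega}$ for some smooth defining function $\tilde{r}_{2}$ and some neighborhood $U$ of $\overline{\Omega}$.
\end{enumerate}
\end{corollary}

The proof in \cite{FH2} is the only one we know of that gives Theorem \ref{T:Main} in full. It stratifies $b\Omega$ by the rank of the Levi form and corrects $\rho$ locally near each stratum, using an inequality between third and fourth derivatives of $\rho$. The corrections are then cut off logarithmically and assembled by induction over the rank. Gallagher and Harz \cite{GH} have a simplified argument for a special class of domains in $\mathbb{C}^{2}$. Harrington \cite{Har} obtains the conclusions of Corollary \ref{C:DF} from a condition weaker than \eqref{E:psh}, but under restrictions on the set of points of infinite type.

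We shall take $r_{1}=\rho e^{-\phi}$ and $r_{2}=\rho e^{\phi}$, where $\phi$ is a small multiple of a smoothing of
\begin{align*}
  |h_{1}|^{3/2}+\dots+|h_{m}|^{3/2}.
\end{align*}
Here the $h_{j}$ are the real and imaginary parts of all minors of the matrix obtained by appending the row $\partial\rho$ to the complex Hessian of $\rho$. Linear algebra shows that any direction in which $\rho$ needs correcting is transverse to the zero set of some $h_{j}$. Since $|x|^{3/2}$ is convex, has a locally bounded first derivative and has an infinite second derivative at $0$, the weight corrects all these directions at once and does almost no harm elsewhere.

Several ideas come from earlier work, although no result from it is needed. The form $\rho e^{\mp\phi}$ of the defining functions, the obstruction term of Section \ref{S:prelim}, and the use of \eqref{E:normal} together with the symmetry of third derivatives are from \cite{FH1,FH2}. The closest relative of our weight is the one used for $n=2$ in \cite{FH1} and again in \cite{KLP}. It is a large multiple of $|H_{\rho}(L,N)|^{2}$, with $L$ complex tangential and $N$ normal. That null directions of the Levi form are harmless when they are transverse to a suitable zero set is the principle behind the regular domains of \cite{DF3}, the weakly regular domains of \cite{Cat} and the Levi core of \cite{DM}. The reduction of such problems to an inequality on null directions at the boundary was developed by Liu \cite{Liu} and Yum \cite{Yum}. What we add is Proposition \ref{P:minor} and the weight of Lemma \ref{L:weight}.

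The note is organized as follows. Section \ref{S:prelim} describes the obstruction to \eqref{E:Main1} and \eqref{E:Main2} and shows that the minors detect it. The weight is constructed in Section \ref{S:modification}. Theorem \ref{T:Main} is proved in Section \ref{S:proof} and, for completeness, Corollary \ref{C:DF} in Section \ref{S:DF}.

\section{Preliminaries and the obstruction term}\label{S:prelim}

Throughout, vectors are constant elements of $\mathbb{C}^{n}$. For a smooth function $f$ we abbreviate $\partial f/\partial z_{j}$ and $\partial f/\partial\overline{z}_{k}$ by $f_{j}$ and $f_{\bar{k}}$, and we write
\begin{align*}
  \langle\partial f,\xi\rangle=\sum_{j}f_{j}\xi_{j},\qquad
  \overline{W}f=\sum_{l}f_{\bar{l}}\,\overline{W}_{l},\qquad
  H_{f}(\xi,\zeta)=\sum_{j,k}f_{j\bar{k}}\,\xi_{j}\overline{\zeta}_{k}.
\end{align*}
A vector $W$ is called \emph{weak} at $p\in b\Omega$ if $\langle\partial\rho(p),W\rangle=0$ and $H_{\rho}(W,W)(p)=0$. By \eqref{E:psh} and the Cauchy--Schwarz inequality,
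\begin{align}\label{E:kernel}
  H_{\rho}(W,\xi)(p)=0\quad\text{for all}\;\xi\in\mathbb{C}^{n}\;\text{if $W$ is weak at $p$}.
\end{align}

For $p\in b\Omega$ and $\xi\in\mathbb{C}^{n}$, let $B(p,\xi)$ be the outward normal derivative of $H_{\rho}(\xi,\xi)$ at $p$, divided by that of $\rho$. Then $B$ is real-valued and continuous on $b\Omega\times\mathbb{C}^{n}$. For $q$ near $b\Omega$, on either side, let $\pi(q)$ be the nearest boundary point. Taylor's theorem along the normal line gives, uniformly in $q$,
\begin{align}\label{E:Taylor}
  H_{\rho}(\xi,\xi)(q)=H_{\rho}(\xi,\xi)(\pi(q))+\rho(q)B(\pi(q),\xi)+\mathcal{O}\left(\rho^{2}(q)\right)|\xi|^{2}.
\end{align}
The first term on the right vanishes on weak vectors, so the values of $B$ on such vectors are the obstruction that has to be removed.

If $W$ is weak at $p$, then the restriction of $H_{\rho}(W,W)$ to $b\Omega$ has a minimum at $p$. The differential of $H_{\rho}(W,W)$ at $p$ is therefore a multiple of $d\rho(p)$, that is,
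\begin{align}\label{E:normal}
  d\bigl(H_{\rho}(W,W)\bigr)(p)=B(p,W)\,d\rho(p).
\end{align}

Let $M=M(z)$ be the $(n+1)\times n$ matrix defined by
\begin{align*}
  M\xi=\Bigl(\sum_{j}\rho_{j\bar{1}}\xi_{j},\;\dots,\;\sum_{j}\rho_{j\bar{n}}\xi_{j},\;\sum_{j}\rho_{j}\xi_{j}\Bigr).
\end{align*}
By \eqref{E:kernel}, the kernel of $M(p)$ at a boundary point $p$ consists exactly of the weak vectors. The minors of $M$, of all orders, are finitely many smooth functions on the domain of $\rho$.

\begin{proposition}\label{P:minor}
If $W$ is weak at $p\in b\Omega$ and $B(p,W)\neq 0$, then some minor $f$ of $M$ satisfies $f(p)=0$ and $\overline{W}f(p)\neq 0$.
\end{proposition}

\begin{proof}
Differentiate the $\mathbb{C}^{n+1}$-valued function $MW$ and set $v=\overline{W}(MW)(p)$. Then $v_{n+1}=H_{\rho}(W,W)(p)=0$, and \eqref{E:normal} gives
\begin{align*}
  v_{k}=\sum_{j,l}\rho_{j\bar{k}\bar{l}}(p)W_{j}\overline{W}_{l}
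  =\frac{\partial H_{\rho}(W,W)}{\partial\overline{z}_{k}}(p)
  =B(p,W)\rho_{\bar{k}}(p)\quad\text{for}\;\;1\leq k\leq n.
\end{align*}
In particular, $v\neq 0$. Moreover, $v$ is not in the range of $M(p)$. Indeed, $M(p)X=v$ would give $\langle\partial\rho(p),X\rangle=v_{n+1}=0$ and
\begin{align*}
  H_{\rho}(X,X)(p)=\sum_{k=1}^{n}v_{k}\overline{X}_{k}=B(p,W)\overline{\langle\partial\rho(p),X\rangle}=0.
\end{align*}
So $X$ would be weak at $p$, and $v=M(p)X$ would be zero.

Let $\ell$ be the rank of $M(p)$. We have $\ell<n$, since $W\neq 0$ and $M(p)W=0$. Choose vectors $X^{1},\dots,X^{\ell}$ whose images under $M(p)$ form a basis of its range, and put
\begin{align*}
  F(z)=M(z)W\wedge M(z)X^{1}\wedge\dots\wedge M(z)X^{\ell}.
\end{align*}
The first factor vanishes at $p$, so the product rule yields
\begin{align*}
  \overline{W}F(p)=v\wedge M(p)X^{1}\wedge\dots\wedge M(p)X^{\ell}\neq 0.
\end{align*}
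By multilinearity, each component of $F$ is a linear combination, with constant coefficients, of the minors of $M$ of order $\ell+1$. Hence $\overline{W}f(p)\neq 0$ for one such minor $f$. Finally, $f(p)=0$ because $M(p)$ has rank $\ell$.
\end{proof}

\section{Global modification of $\rho$}\label{S:modification}

Let $K$ be the compact set of all pairs $(p,W)$ such that $p\in b\Omega$ and $W$ is a unit vector which is weak at $p$.

\begin{lemma}\label{L:weight}
For each $\delta>0$ there is a smooth, real-valued function $\phi$ on the domain of $\rho$ such that
\begin{enumerate}
  \item[(i)] $|\langle\partial\phi(p),\xi\rangle|\leq\delta|\xi|$ for $p\in b\Omega$ and $\xi\in\mathbb{C}^{n}$,
  \item[(ii)] $H_{\phi}(W,W)(p)\geq|B(p,W)|-\delta$ for $(p,W)\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_{1},\dots,h_{m}$ be a list of the real and imaginary parts of all minors of $M$. For $t>0$ define $\chi_{t}\in\mathcal{C}^{\infty}(\mathbb{R})$ by
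\begin{align*}
  \chi_{t}''(x)=(x^{2}+t)^{-1/4},\qquad\chi_{t}(0)=\chi_{t}'(0)=0,
\end{align*}
and set $\psi_{t}=\sum_{j}\chi_{t}(h_{j})$. Then $\partial\psi_{t}=\sum_{j}\chi_{t}'(h_{j})\partial h_{j}$ and
\begin{align*}
  H_{\psi_{t}}(\xi,\xi)=G_{t}(\cdot,\xi)+\sum_{j=1}^{m}\chi_{t}'(h_{j})H_{h_{j}}(\xi,\xi),
  \quad\text{where}\quad
  G_{t}(\cdot,\xi)=\sum_{j=1}^{m}\frac{|\langle\partial h_{j},\xi\rangle|^{2}}{(h_{j}^{2}+t)^{1/4}}.
\end{align*}
Since $|\chi_{t}'(x)|\leq 2|x|^{1/2}$, there is a constant $C>0$, \emph{independent of $t$}, such that
\begin{align}\label{E:uniform}
  |\langle\partial\psi_{t}(p),\xi\rangle|\leq C\quad\text{and}\quad H_{\psi_{t}}(\xi,\xi)(p)\geq G_{t}(p,\xi)-C
\end{align}
for $p\in b\Omega$ and $|\xi|=1$. Put $a=\delta/(C+1)$ and consider the sets
\begin{align*}
  V_{t}=\bigl\{(p,W)\in K\;:\;aG_{t}(p,W)>|B(p,W)|-a\bigr\},\quad t>0.
\end{align*}
They are open in $K$ and grow as $t$ decreases. They also cover $K$. Indeed, if $B(p,W)=0$, then $(p,W)$ lies in every $V_{t}$. If $B(p,W)\neq 0$, then by Proposition \ref{P:minor} there is a $j$ with $h_{j}(p)=0$ and $|\langle\partial h_{j}(p),W\rangle|=|\overline{W}h_{j}(p)|\neq 0$, so that $G_{t}(p,W)\to\infty$ as $t\to 0$.

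By compactness, $K=V_{t}$ for some $t>0$. For this $t$, \eqref{E:uniform} shows that $\phi=a\psi_{t}$ satisfies (i) and (ii).
\end{proof}

\section{Proof of Theorem \ref{T:Main}}\label{S:proof}

Given $\epsilon>0$, choose $\delta>0$ with
\begin{align}\label{E:delta}
  \delta+\left(1+\tfrac{2}{\epsilon}\right)\delta^{2}<\epsilon,
\end{align}
and take $\phi$ from Lemma \ref{L:weight}. We claim that $r_{1}=\rho e^{-\phi}$ and $r_{2}=\rho e^{\phi}$ have the required properties. To treat both at once, fix $s\in\{-1,1\}$, put $r=\rho e^{s\phi}$, and work on the side of $b\Omega$ where $s\rho>0$. For a unit vector $\xi$ write
\begin{align*}
  y=\langle\partial\phi,\xi\rangle,\qquad
  x=\frac{\langle\partial r,\xi\rangle}{|r|}=\frac{\langle\partial\rho,\xi\rangle}{|\rho|}+y.
\end{align*}
Both \eqref{E:Main1} and \eqref{E:Main2} then read
\begin{align}\label{E:goal}
  \frac{H_{r}(\xi,\xi)}{|r|}\geq-\epsilon\left(1+|x|^{2}\right).
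\end{align}
Using $\rho=s|\rho|$ and $2|x||y|\leq\frac{\epsilon}{2}|x|^{2}+\frac{2}{\epsilon}|y|^{2}$, we compute
\begin{align}\label{E:Hr}
  \frac{H_{r}(\xi,\xi)}{|r|}
  &=\frac{H_{\rho}(\xi,\xi)}{|\rho|}+H_{\phi}(\xi,\xi)+2s\Re\bigl((x-y)\overline{y}\bigr)+s|y|^{2}\\
  &\geq\frac{H_{\rho}(\xi,\xi)}{|\rho|}+H_{\phi}(\xi,\xi)-\frac{\epsilon}{2}|x|^{2}-\left(1+\tfrac{2}{\epsilon}\right)|y|^{2}.\notag
\end{align}

Suppose that \eqref{E:goal} fails arbitrarily close to $b\Omega$. By compactness it then fails along a sequence $(q_{\nu},\xi_{\nu})$, with $s\rho(q_{\nu})>0$ and $|\xi_{\nu}|=1$, which converges to some $(p,W)$ with $p\in b\Omega$. Let $x_{\nu}$ be the corresponding values of $x$. Combining the failure of \eqref{E:goal} with \eqref{E:Hr}, \eqref{E:Taylor} and part (i) of Lemma \ref{L:weight}, we get
\begin{multline}\label{E:limit}
  \frac{H_{\rho}(\xi_{\nu},\xi_{\nu})(\pi(q_{\nu}))}{|\rho(q_{\nu})|}+\frac{\epsilon}{2}|x_{\nu}|^{2}\\
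  \leq-sB(p,W)-H_{\phi}(W,W)(p)+\left(1+\tfrac{2}{\epsilon}\right)\delta^{2}-\epsilon+o(1)
\end{multline}
as $\nu\to\infty$. By \eqref{E:psh}, both terms on the left are non-negative, so both are bounded. Since $\rho(q_{\nu})$ and $r(q_{\nu})$ tend to $0$, this forces $H_{\rho}(W,W)(p)=0$ and $\langle\partial r(p),W\rangle=0$. Thus $(p,W)\in K$, and part (ii) of Lemma \ref{L:weight} gives
\begin{align*}
  -sB(p,W)-H_{\phi}(W,W)(p)\leq\delta.
\end{align*}
By \eqref{E:delta}, the right hand side of \eqref{E:limit} is then negative for large $\nu$. This contradiction proves Theorem \ref{T:Main}.\qed

\begin{remark}
The conclusion of Theorem \ref{T:Main} remains true if $\Omega$ is pseudoconvex and $\rho$ satisfies only \eqref{E:kernel} in place of \eqref{E:psh}. For $n=2$ this is the hypothesis of \cite[Theorem 1]{KLP}. Two steps need a change.

To get \eqref{E:normal}, extend $W$ to a complex tangential vector field $Z$. The restriction of $H_{\rho}(Z,Z)$ to $b\Omega$ has a minimum at $p$, and by \eqref{E:kernel} the functions $H_{\rho}(Z,Z)$ and $H_{\rho}(W,W)$ have the same differential there.

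In \eqref{E:limit}, write $\xi_{\nu}=T_{\nu}+c_{\nu}N_{\nu}$, where $T_{\nu}$ is complex tangential and $N_{\nu}$ is the unit normal at $\pi(q_{\nu})$. Then $c_{\nu}=\mathcal{O}(|\rho(q_{\nu})|)(1+|x_{\nu}|)$. With $H_{\rho}$ evaluated at $\pi(q_{\nu})$, it follows that
\begin{align*}
  \frac{H_{\rho}(\xi_{\nu},\xi_{\nu})}{|\rho(q_{\nu})|}\geq\frac{H_{\rho}(T_{\nu},T_{\nu})}{|\rho(q_{\nu})|}
  -C(1+|x_{\nu}|)\bigl(|H_{\rho}(T_{\nu},N_{\nu})|+|c_{\nu}|\bigr).
\end{align*}
The quotient on the right is non-negative and the last factor is bounded, so \eqref{E:limit} bounds both $x_{\nu}$ and that quotient. Hence $c_{\nu}\to 0$ and $(p,W)\in K$. The last factor now tends to $0$ by \eqref{E:kernel}, and we reach the same contradiction.
\end{remark}

\section{Proof of Corollary \ref{C:DF}}\label{S:DF}

This deduction is standard and follows \cite{DF1,FH2}. Let $s$ be the sign of $\eta-1$, let $\kappa=|\eta-1|$, and fix $R$ with $\overline{\Omega}\subset\{|z|<R\}$. Apply Theorem \ref{T:Main} with an $\epsilon>0$ to be chosen below. We may assume that $U\subset\{|z|<R\}$. Let $r=r_{1}$ if $s=-1$ and $r=r_{2}$ if $s=1$, and put
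\begin{align*}
  \tilde{r}=re^{2s\epsilon|z|^{2}},\qquad u=s|\tilde{r}|^{\eta},\qquad
  x=\frac{\langle\partial r,\xi\rangle}{|r|},\qquad w=\langle\partial|z|^{2},\xi\rangle.
\end{align*}
On $U\cap\{sr>0\}$ we have $|w|\leq R|\xi|$, and therefore
\begin{align*}
  \frac{H_{u}(\xi,\xi)}{\eta|u|}
  &=\frac{H_{r}(\xi,\xi)}{|r|}-s|x|^{2}+2\epsilon|\xi|^{2}+s\eta|x+2\epsilon w|^{2}\\
  &\geq(\kappa-\epsilon)|x|^{2}+\epsilon|\xi|^{2}-4\eta\epsilon|x||w|-4\eta\epsilon^{2}|w|^{2}\\
  &\geq\left(\frac{\kappa}{2}-\epsilon\right)|x|^{2}
  +\epsilon\left(1-\epsilon R^{2}\Bigl(\frac{8\eta^{2}}{\kappa}+4\eta\Bigr)\right)|\xi|^{2}.
\end{align*}
So $u$ is strictly plurisubharmonic on this set once $\epsilon$ is small in terms of $\eta$ and $R$. This proves (ii), with $\tilde{r}_{2}=\tilde{r}$ and the neighborhood $U\cup\Omega$.

For (i) it remains to alter $u$ away from $b\Omega$. Choose $c>0$ such that $u<-4c$ on the compact set $\Omega\setminus U$. Put $v=c(|z|^{2}/R^{2}-3)$, so that $-3c\leq v\leq-2c$ on $\Omega$. Let $\theta$ be a smooth convex function on $\mathbb{R}$ with $\theta(\tau)=|\tau|$ for $|\tau|\geq c$, and form the regularized maximum
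\begin{align*}
  \tilde{u}=\tfrac{1}{2}\bigl(u+v+\theta(u-v)\bigr)\quad\text{on}\;\;\Omega.
\end{align*}
It equals $\max\{u,v\}$ where $|u-v|\geq c$, and it is at most $v+c$ elsewhere. Hence $\tilde{u}$ is negative, equals $u$ near $b\Omega$, and equals $v$ near $\Omega\setminus U$. Since $|\theta'|\leq 1$ and $\theta''\geq 0$, its complex Hessian is bounded below by a convex combination of $H_{u}$ and $H_{v}$, both of which are positive definite on $\Omega\cap U$. Thus $\tilde{u}$ is strictly plurisubharmonic on all of $\Omega$. The function $\tilde{r}_{1}$ which equals $-(-\tilde{u})^{1/\eta}$ on $\Omega$ and $\tilde{r}$ elsewhere is a smooth defining function satisfying (i).\qed

\end{document}
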